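# A Short Proof of the Generic Stability of Oscillatory Type in Two Dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Background and definitions.

By a *phase* we mean a real-valued smooth function $g(x,y)$, defined near the origin, whose Taylor series $\sum \gamma_{ab}x^ay^b$ is nonzero and has no terms of degree less than two. For a smooth cutoff $\phi$ with small support, consider

$$J_{g,\phi}(\lambda)=\int_{\mathbf R^2}e^{i\lambda g(x,y)}\phi(x,y)\,dx\,dy. \tag{1.1}$$

The decay of (1.1) as $\lambda\to+\infty$ is described by a pair of numbers, the oscillatory type of $g$. Given two phases $S$ and $f$, Greenblatt [G3, Theorem 2.1] found the type of $S+tf$ for all but finitely many $t$, and determined when it equals the type of $S$. We give a short proof of this theorem. All coordinate systems below are smooth and centered at the origin.

### Newton polygons and superadapted coordinates.

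**Definition 1.1.** The *Newton polygon* $N(g)$ is the convex hull of the quadrants $(a,b)+[0,\infty)^2$ with $\gamma_{ab}\neq0$. Its boundary meets the *bisectrix* $a=b$ at one point $(d(g),d(g))$, and $d(g)$ is the *Newton distance*. For a segment $e$, we write $g_e$ for the sum of the terms of $g$ whose exponents lie on $e$.

**Definition 1.2.** The coordinates are *superadapted* to $g$ if, for each compact edge $e$ of $N(g)$ meeting the bisectrix, every nonzero real zero of $g_e(1,y)$ or $g_e(-1,y)$ has order less than $d(g)$. We are then in *Case 1*, *Case 2* or *Case 3* according as $(d(g),d(g))$ is interior to a compact edge, is a vertex, or is interior to an unbounded edge.

If $e$ lies on the line $a+mb=c$, then $g_e(x,y)=|x|^cg_e(\pm1,y/|x|^m)$ for $\pm x>0$. So the condition says that $g_e$ vanishes to order less than $d(g)$ at each point off the axes. In particular it is symmetric in $x$ and $y$.

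Every phase has superadapted coordinates [G2, Section 7]. We also prove this in the appendix.

**Definition 1.3.** The *oscillatory type* of $g$ is $(-1/d(g),p)$, computed in superadapted coordinates, where $p=1$ in Case 2 and $p=0$ otherwise. We call $1/d(g)$ the *oscillation index* and $p$ its *multiplicity*. Types are ordered lexicographically.

Lemma 3.2 will show that the choice of superadapted coordinates does not matter. Definition 1.3 agrees with the one in [G3] because of the following estimates [G2, Theorems 1.6a and 1.6b]. Suppose $d=d(g)>1$ in superadapted coordinates and $\phi$ has sufficiently small support. Then

$$J_{g,\phi}(\lambda)=O\big(\lambda^{-1/d}(\ln\lambda)^p\big). \tag{1.2}$$

If $\phi\geq0$ and $\phi(0,0)>0$, then $O$ cannot be replaced by $o$ in Cases 1 and 2, and the exponent $1/d$ cannot be increased in Case 3.

When $d=1$ the critical point is nondegenerate [G2, Lemma 1.0], and the decay rate is $\lambda^{-1}$. By the Morse lemma, a nondegenerate saddle equals $xy$ in suitable coordinates. Its type, here as in [G3], is therefore $(-1,1)$, although no logarithm appears in (1.1).

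## 2. The theorem and its history.

Varchenko [V] showed that the decay of (1.1) for a real-analytic phase can be read from a Newton polygon in suitable coordinates. Ikromov and Müller [IM] constructed such coordinates for smooth phases. Karpushkin [K] proved estimates that are uniform under small analytic perturbations.

For smooth phases, Greenblatt [G1] used resolution of singularities to show that, Morse phases aside, the type of $S+tf$ is at most that of $S$ for all but finitely many $t$. The theorem below, from [G3], identifies this generic type. Complex analogues of its first part are known, through averaging [DK] and through Bertini's theorem [L, Section 9.2].

**Theorem 2.1.** *Let $S$ and $f$ be phases, with $S$ in superadapted coordinates, and put $d=d(S)$. Let $(-\delta/2,p)$ be the oscillatory type of $S^2+f^2$.*

**1)** *There is a finite set $I\subset\mathbf R$ such that $S+tf$ has type $(-\delta,p)$ for all $t\notin I$. The one exception is that, when $(-\delta,p)=(-1,0)$, the phase $S+tf$ may instead have a nondegenerate saddle.*

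**2)** *The pair $(-\delta,p)$ is at most the type of $S$. Equality is characterized as follows.*

**a)** *In Case 1, let $a+mb=c$ be the line of the edge of $N(S)$ that meets the bisectrix. Equality holds if and only if $N(f)\subset\{a+mb\geq c\}$.*

**b)** *In Case 2, equality holds if and only if there are two distinct supporting lines of $N(S)$ through $(d,d)$ whose closed half-planes containing $N(S)$ both contain $N(f)$. Horizontal and vertical lines are allowed.*

**c)** *In Case 3, equality holds if and only if $N(f)\subset\{b\geq d\}$ when $(d,d)$ is on the horizontal ray, or $N(f)\subset\{a\geq d\}$ when it is on the vertical ray.*

Our wording differs from that of [G3] in two places, and both changes are necessary.

**Remark 1.** The exception in 1) is not stated in [G3]. For $S=x^2$ and $f=y^2$ we have $(-\delta,p)=(-1,0)$, yet $S+tf$ is a saddle for every $t<0$. Assigning multiplicity zero to saddles would not help, since $S=f=xy$ would then be a counterexample. In the exceptional case the integral still decays at the predicted rate $\lambda^{-1}$.

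**Remark 2.** In b), it is left implicit in [G3] that the lines support $N(S)$. To see that they must, take $S=x^2y^2+x^5+y^5$, of type $(-1/2,1)$, and $f=y^3$. Then $N(f)\subset\{a+mb\geq2+2m\}$ for every $m\geq2$, but $S+tf$ has type $(-8/15,0)$ for $t\neq0$.

The proof in [G3] starts from coordinates superadapted to $S$ and divides into cases according to the relative position of $N(S)$ and $N(f)$. In the hardest case it runs an iteration on the pair $(S,f)$ in each half-plane, using fractional powers of $x$. It then needs an extension of the estimates of [G2] to the resulting functions.

We start instead from coordinates superadapted to $S^2+f^2$. Apart from the Morse case, these turn out to be superadapted to all but finitely many of the $S+tf$, which proves 1). For 2), we describe the type without coordinates, as a maximum over weighted orders of vanishing, and find all the maximizers. No new estimate is needed. The only iteration left is the standard one for a single function, on which the definition of the type already rests. The uniform estimates and coefficient bounds of [G3] (its Theorems 2.2 and 2.3) are separate results and are not treated here.

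Several ingredients come from earlier work. Lemma 3.1 is essentially Lemma 3.1 of [G3], and we keep its use of the Wronskian. The computation of the polygon of $S^2+f^2$ appears in Lemma 3.3 there. The inequality in our Lemma 3.2 is a form of the criterion for adapted coordinates in [V] and [IM]. In the complex setting, Favre and Jonsson [FJ, Corollary 5.4] express singularity exponents through weighted orders in all coordinate systems, and Cassou-Noguès and Veys [CV] choose coordinates adapted to an ideal. Our contribution is the choice of $S^2+f^2$ as the function to normalize, together with the use of the equality case of Lemma 3.2 to return to the coordinates of $S$.

## 3. Two lemmas and the proof of Theorem 2.1.

Fix coordinates. For $0\leq m\leq\infty$, put $\alpha=1/(1+m)$ and $\beta=1-\alpha$, so that $m=\beta/\alpha$. For a smooth function $g$, define

$$\nu_m(g)=\min\{\alpha a+\beta b:\gamma_{ab}\neq0\},$$

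with $\nu_m(g)=\infty$ if $g$ is flat. Distinct values of $m$ give distinct $\nu_m$, since $\nu_m(x)=\alpha$. A *weighted order* is a function $\nu$ that arises in this way from some $m$ and some coordinate system.

For a phase $g$ and $0<m<\infty$, let $g_m$ be the sum of the terms that attain the minimum. It is either a monomial or $g_e$ for an edge $e$ of slope $-1/m$. We record four elementary facts.

**(A) Supporting lines.** Since $(d(g),d(g))\in N(g)$, we have $\nu_m(g)\leq d(g)$. Equality holds exactly when the line $\alpha a+\beta b=d(g)$ supports $N(g)$. Let $W(g)$ be the set of such $m$. It is an interval of positive length if $(d(g),d(g))$ is a vertex, and a single point otherwise.

**(B) Squares.** Every weighted order satisfies

$$\nu(S^2+f^2)=2\min\big(\nu(S),\nu(f)\big). \tag{3.1}$$

For $0<m<\infty$ this holds because squares of nonzero real polynomials cannot cancel. The cases $m=0,\infty$ follow by continuity in $m$.

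**(C) Shears.** Let $G(x,y)=g(x,y+\psi(x))$, where $\psi(x)=rx^k+O(x^{k+1})$ with $r\neq0$ and $k\geq1$. Substituting term by term gives

$$G_m=g_m\quad(0<m<k),\qquad G_k(x,y)=g_k(x,y+rx^k).$$

Suppose the exponents of $g_k$ lie on $a+kb=c$, and let $n\geq0$ be the order of $g_k(1,y)$ at $y=r$. Then the term of $G_k$ of lowest degree in $y$ is a nonzero multiple of $x^{c-kn}y^n$.

**(D) Heights.** Let $e$ be a compact edge of $N(g)$ of slope $-1/m$. Its *height* is the length of its projection to the $b$-axis. A nonzero zero of $g_e(\pm1,y)$ has order at most this height.

If $m\geq1$ and $e$ misses the bisectrix, the height is less than $d(g)$. Indeed, $\alpha a+\beta b\leq d(g)$ on $e$, and $e$ lies in $\{b<a\}$ or in $\{a<b\}$. In the first case $b<d(g)$ on $e$. In the second case $a<d(g)$ on $e$, and the height is $1/m$ times the width.

**Lemma 3.1.** *Let $P$ and $R$ be real polynomials in one variable, not both zero. For all but finitely many $t$, every multiple real zero $r$ of $P+tR$ has order $\min(\operatorname{ord}_rP,\operatorname{ord}_rR)$.*

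**Proof.** If $P$ and $R$ are linearly dependent, we need only exclude a value of $t$ with $P+tR\equiv0$. Otherwise the Wronskian

$$H=P'R-PR'=(P+tR)'R-(P+tR)R'$$

is a nonzero polynomial, independent of $t$, which vanishes at every multiple zero of $P+tR$. At each of the finitely many real zeros of $H$, the order of $P+tR$ is the stated minimum for all but at most one $t$. $\square$

**Lemma 3.2.** *Let $(x,y)$ be superadapted to $g$, and put $d=d(g)$. Then $\nu(g)\leq d$ for every weighted order $\nu$. Equality holds if and only if $\nu=\nu_m$ in the coordinates $(x,y)$ for some $m\in W(g)$.*

*Consequently, the oscillation index of $g$ is $1/\max_\nu\nu(g)$, and its multiplicity is $1$ exactly when more than one $\nu$ attains the maximum.*

**Proof.** By (A), it suffices to show that either $\nu$ is one of the $\nu_m$ of the coordinates $(x,y)$, or $\nu(g)<d$.

Let $\nu$ come from coordinates $(u,v)$ with weights $(\alpha,\beta)$. Interchanging $u$ and $v$ if necessary, assume $\alpha\leq\beta$, so that $m=\beta/\alpha\in[1,\infty]$. If $\nu'$ comes from coordinates $(u',v')$ with the same weights, then

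$$\nu'(v)\geq\beta\ \text{ and }\ \nu(v')\geq\beta\quad\Longrightarrow\quad\nu=\nu'. \tag{3.2}$$

Indeed, $\nu'(u)\geq\alpha$ because $u$ vanishes at the origin. Hence $\nu'(u^av^b)\geq\alpha a+\beta b$, and expanding in powers of $u$ and $v$ gives $\nu'\geq\nu$. The reverse inequality follows by symmetry.

Interchanging $x$ and $y$ if necessary, assume $\partial_yv(0,0)\neq0$. Then $v$ is a nonvanishing smooth multiple of $y-\psi(x)$, for some smooth $\psi$ with $\psi(0)=0$. By (3.2) we may take $(u,v)=(x,y-\psi(x))$.

If $\psi$ vanishes to order at least $m$, which for $m=\infty$ means that $\psi$ is flat, then (3.2) shows that $\nu=\nu_m$ in the coordinates $(x,y)$.

Otherwise $\psi(x)=rx^k+O(x^{k+1})$ with $r\neq0$ and $1\leq k<m$. Let $c$ and $n$ be as in (C). By (A), $c\leq(1+k)d$. Moreover $n<d$. This is clear if $g_k$ is a monomial. If $g_k$ comes from an edge, it follows from Definition 1.2 when the edge meets the bisectrix, and from (D) when it does not.

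By (C), the monomial $u^{c-kn}v^n$ occurs in $g$. Since $\beta-k\alpha>0$,

$$\nu(g)\leq\alpha c+(\beta-k\alpha)n<\alpha(1+k)d+(\beta-k\alpha)d=d.\qquad\square$$

**Proof of Theorem 2.1.** Write $Q=S^2+f^2$.

*Part 1).* The assertion does not depend on the coordinates, so choose coordinates superadapted to $Q$. Let $N$ be the convex hull of $N(S)\cup N(f)$, and let $(D,D)$ be the point where its boundary meets the bisectrix. By (3.1), $N(Q)=2N$. Hence $D=1/\delta$, and $p=1$ exactly when $(D,D)$ is a vertex of $N$.

Each vertex of $N$ is an exponent of $S$ or of $f$, so its coefficient in $S+tf$ vanishes for at most one $t$. After excluding these values we have $N(S+tf)=N$.

Let $e$ be a compact edge of $N$ containing $(D,D)$. Fix a sign, and put $P(y)=S_e(\pm1,y)$ and $R(y)=f_e(\pm1,y)$. Then

$$Q_{2e}(\pm1,y)=P^2+R^2,\qquad (S+tf)_e(\pm1,y)=P+tR.$$

At a real point $r\neq0$, the order of $P^2+R^2$ is $2\min(\operatorname{ord}_rP,\operatorname{ord}_rR)$. This is less than $2D$ because the coordinates are superadapted to $Q$. So by Lemma 3.1, for all but finitely many $t$, every nonzero real zero of $P+tR$ is simple or has order less than $D$. There are at most two such edges and two signs. Let $I$ be the finite set of all excluded values, and let $t\notin I$.

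If $D>1$, the coordinates are superadapted to $S+tf$. Its Newton polygon is $N$, so its type is $(-\delta,p)$.

Since $N\subset\{a+b\geq2\}$, the only other possibility is $D=1$. Let $Ax^2+Bxy+Cy^2$ be the quadratic part of $S+tf$.

- If $p=1$, then $(1,1)$ is a vertex, so $B\neq0$ and $AC=0$. We have a nondegenerate saddle, of type $(-1,1)$ as required.
- If $p=0$, then $e$ joins $(2,0)$ to $(0,2)$, so $AC\neq0$ and the real zeros of $A\pm By+Cy^2$ are simple. If there are none, the coordinates are superadapted and the type is $(-1,0)$. Otherwise we have a nondegenerate saddle, which is the stated exception.

*Part 2).* Put $\mu(\nu)=\min(\nu(S),\nu(f))$. By (3.1) and Lemma 3.2 applied to $Q$, the maximum of $\mu$ over all weighted orders is $1/\delta$, and $p=1$ exactly when it is attained more than once.

Now return to the given coordinates and apply Lemma 3.2 to $S$. It shows that $\mu(\nu)\leq d$, with equality exactly when $\nu=\nu_m$ for some $m$ in

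$$W'=\{m\in W(S):\nu_m(f)\geq d\}.$$

There are therefore three possibilities.

- If $W'$ is empty, then $\delta>1/d$.
- If $W'$ is a single point, then $(-\delta,p)=(-1/d,0)$.
- If $W'$ has more than one point, then $(-\delta,p)=(-1/d,1)$.

In Cases 1 and 3, $S$ has type $(-1/d,0)$ and $W(S)$ is a single point. So $(-\delta,p)$ is at most the type of $S$, with equality exactly when $W'$ is nonempty. In Case 2, $S$ has type $(-1/d,1)$. So the inequality holds again, with equality exactly when $W'$ has at least two points.

Finally, $m\in W'$ means that the line $\alpha a+\beta b=d$ supports $N(S)$ and that $N(f)\subset\{\alpha a+\beta b\geq d\}$. These criteria are thus a), b) and c). $\square$

## Appendix. Construction of superadapted coordinates.

We prove the existence statement quoted in Section 1. The method is Varchenko's algorithm [V], as used for smooth functions in [IM] and [G2].

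Call $m\in(0,\infty)$ *bad* if $g_m$ vanishes to order at least $d(g)$ at some point off the axes. It suffices to find coordinates in which no $m$ is bad.

*Step 1: $m=1$.* Let $l$ be the degree of the homogeneous polynomial $g_1$. In every coordinate system $d(g)\geq l/2$. Up to scalars, $g_1$ has at most two real linear factors of multiplicity at least $l/2$. Make a linear change of coordinates so that each of these is $x$ or $y$. Then $m=1$ is not bad, and this persists under coordinate changes tangent to the identity.

*Step 2: $m>1$.* We first note the following.

$(*)$ If the term of $g_m$ of lowest degree in $y$ has exponent $(a_0,b_0)$ with $a_0\leq b_0$, then no $m'\in(1,m]$ is bad.

Indeed, $a_0\leq\nu_m(g)\leq d(g)$. An edge of slope $-1/m'$ lies in $\{0\leq a\leq a_0\}$, so its height is at most $d(g)/m'<d(g)$.

Suppose now that $m>1$ is bad, and write $d=d(g)$. Then $g_m=g_e$ for an edge $e$, and one of $g_e(\pm1,y)$ has a nonzero real zero of order $n\geq d$. By (D), $e$ meets the bisectrix. So it lies on $a+mb=(1+m)d$, and its height is at most $(1+1/m)d<2d$.

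Let $q$ be the denominator of $m$ in lowest terms. Then $g_e(\pm1,y)$ is a power of $y$ times a polynomial in $y^q$, which gives $n<2d/q$. Hence $q=1$ and $m$ is an integer. It follows that $g_e(-1,y)=\pm g_e(1,(-1)^my)$, so we may take the zero to be a zero $r\neq0$ of $g_e(1,y)$.

Replace $g$ by $g(x,y+rx^m)$. By (C), the lowest exponent of the new $g_m$ is $((1+m)d-mn,\,n)$, which satisfies the hypothesis of $(*)$. So any bad value greater than $1$ now exceeds $m$.

Repeating this gives integers $2\leq m_1<m_2<\cdots$ and coefficients $r_1,r_2,\dots$. If the process stops, let $\psi(x)=\sum r_jx^{m_j}$. If it does not, use Borel's theorem to choose a smooth $\psi$ with this Taylor series. In the latter case, (C) shows that $g(x,y+\psi(x))$ has the same $m_j$-part as the function obtained after the $j$th shear, so $(*)$ applies for every $j$. In both cases, no $m>1$ is bad for $g(x,y+\psi(x))$.

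This step does not decrease the Newton distance. If any shear was made, the original distance equals $\nu_{m_1}(g)$, which is preserved by (C).

*Step 3: $m<1$.* Apply Step 2 with $x$ and $y$ interchanged. This gives a shear $(x,y)\mapsto(x+\chi(y),y)$, with $\chi(y)=O(y^2)$, after which no $m<1$ is bad. By (C) it leaves $g_m$ unchanged for $m\geq1$. It does not decrease $d(g)$, so it creates no bad $m\geq1$. The resulting coordinates are superadapted. $\square$
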